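\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\spn}{\operatorname{span}}
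\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cmax}{\mathrm{C}^*_{\max}}

\begin{document}

\title[Isomorphism of universal C*-algebras]{The isomorphism problem for the universal C*-algebras of homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the universal C*-algebras generated by a commuting row contraction subject to a radical ideal of homogeneous relations, when no component of the associated variety is a line. Two such C*-algebras are isomorphic or anti-isomorphic exactly when, up to complex conjugation, the varieties are related by a linear map that induces a compact perturbation of a unitary on Fock space. This relation lies strictly between algebraic and isometric isomorphism of the nonself-adjoint universal algebras. For prime ideals and for principal ideals, the abstract C*-algebra determines the relations up to a unitary or antiunitary change of variables. The proof recovers the complex structure of the variety from the topological singularities of the spaces of matrix solutions. It also shows that the maximal C*-algebra of a commutative operator algebra with $m\ge2$ generators remembers the complex structure on the interior of their joint spectrum, up to conjugation.
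\end{abstract}

\maketitle

\section{Introduction}

Let $I\subseteq\C[z_1,\dots,z_d]$ be a radical homogeneous ideal with zero set $V$, and consider the problem of \emph{finding all commuting Hilbert space operators $T_1,\dots,T_d$ such that}
\begin{equation}\label{eq:system}
 T_1T_1^*+\dots+T_dT_d^*\le1,\qquad f(T)=0\quad\text{for all }f\in I .
\end{equation}
This system has a universal solution. The solution generates a nonself-adjoint operator algebra $\cA_I$, and also a C*-algebra $\cU_I$ whose $*$-representations are precisely the solutions of \eqref{eq:system}. In Blecher's terminology \cite{Ble}, $\cU_I=\cmax(\cA_I)$. One would like to know how much of $V$ each of these algebras remembers.

For $\cA_I$ the answer is known. Davidson, Ramsey and Shalit \cite{DRS} proved that two such algebras are isometrically isomorphic if and only if a unitary maps one variety onto the other. They are isomorphic if and only if the varieties are related by a linear isomorphism of their spans that preserves the length of vectors in the variety. This was proved in \cite{DRS} under a technical hypothesis, which Hartz \cite{Har} removed. The classification has since been carried over to analytic varieties \cite{DRS2}, to noncommutative varieties \cite{SSS}, and to other norm constraints \cite{SSSS}. In all of this work the elements of the algebra are holomorphic functions, so isomorphisms are holomorphic from the outset.

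A C*-algebra offers no such foothold, and one expects it to see only topology. This is indeed the case for the Toeplitz algebra of $I$, which is a quotient of $\cU_I$. By the recent proofs of the Arveson--Douglas conjecture \cite{BD,DFT}, it is an extension by the compacts of the continuous functions on a finite polyhedron, so by \cite{BDF} there are only countably many Toeplitz algebras up to isomorphism. The algebras $\cU_I$ were brought up at the end of \cite[Section 10.1]{DRS} and set aside as inaccessible. Lifting and approximation properties of algebras of this kind have been studied \cite{CR,LS}, but we know of no earlier classification.

Here we classify the algebras $\cU_I$, assuming that no irreducible component of $V$ is a line. A linear map $A$ of $V$ onto $W=V(J)$ induces an operator $\tilde A=\bigoplus_n A^{\otimes n}$ between the Fock spaces of the two varieties. Our main result, Theorem~\ref{thm:main}, is the following.

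\begin{quote}
\emph{$\cU_I$ is $*$-isomorphic to $\cU_J$ or to its opposite if and only if there is a linear map $A$ of $V$ onto $W$ or onto $\ol W$ for which $\tilde A$ is a compact perturbation of a unitary.}
\end{quote}

The isomorphism is not assumed to respect the subalgebra $\cA_I$, the gauge action, or any other structure. Nevertheless, up to conjugation, it forces $\cA_I$ and $\cA_J$ to be similar. When $I$ is prime or principal it forces them to be unitarily equivalent. Thus the rigidity found in \cite{DRS} is already a property of the abstract C*-algebra. In general a new equivalence relation appears: $\cU_I$ remembers the angle between two planes that meet in a line, and forgets the angles between two planes that meet in a point.

Two things are left open. Lines have to be excluded from our argument, for the reason shown in Example~\ref{ex:line}. Also, we do not decide whether $\cU_J$ is always isomorphic to its opposite. It is when $J$ is generated by real polynomials, and then opposites and conjugates can be dropped from the statement.

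\medbreak
We now describe the sections and the ideas in them.

Section~\ref{sec:def} fixes notation. In Section~\ref{sec:mot} we construct isomorphisms by conjugating the universal solution with a suitable positive element (Proposition~\ref{prop:construct}).

The converse takes three steps. In Section~\ref{sec:analytic} we observe that $\mu$ is an eigenvalue of a generic matrix solution $T$ exactly when the space of solutions fails to be a manifold at $T\oplus\mu$. Isomorphisms therefore preserve eigenvalues, and we deduce that they are holomorphic or antiholomorphic on characters (Theorem~\ref{thm:holo}). The passage from commutativity to semilinear geometry is in the spirit of the theory of commutativity preserving maps \cite{Sem}.

In Section~\ref{sec:linear} the disc trick of \cite{DRS} is used to fix the origin. By letting eigenvalues collide, we then show that the map on characters is linear and that the isomorphism respects every ideal supported at the origin (Theorem~\ref{thm:ideals}).

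Section~\ref{sec:norms} recovers the metric. We impose relations which equate a polynomial of fixed degree with one of very high degree, so that norms in high degree can be read from a fixed element of the C*-algebra (Proposition~\ref{prop:wire}). A finiteness principle (Proposition~\ref{prop:finite}) turns this into compactness.

The classification and its special cases are collected in Section~\ref{sec:class}. Section~\ref{sec:other} treats other commutative operator algebras, including the uniform algebras of convex domains. The Arveson--Douglas theorem is not used in any proof.

\section{Definitions and notation}\label{sec:def}

\subsection{Ideals and solutions}
Throughout, $I$ and $J$ are radical homogeneous ideals with zero sets $V\subseteq\C^d$ and $W\subseteq\C^{d'}$. \emph{We assume that all irreducible components of $V$ and $W$ have dimension at least two.} We also assume that $V$ spans $\C^d$ and $W$ spans $\C^{d'}$. This second assumption is harmless, since superfluous variables can be deleted after a unitary change of coordinates. We write $\fm=(z_1,\dots,z_d)$, and $\B$ for the open unit ball.

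A \emph{solution} of an ideal $\fa$ is a commuting row contraction annihilated by $\fa$. It is \emph{strict} if its row norm is less than $1$. The generating tuple of the universal unital C*-algebra $\cU_I$ is denoted by $s$. For $x\in\cU_I$ and a solution $T$ of $I$, we write $x(T)$ for the image of $x$ under the representation $s\mapsto T$. It depends norm continuously on $T$. For an ideal $\fa$ with $I\subseteq\fa\subseteq\fm$, put
\[
 \|x\|_\fa=\sup\{\|x(T)\|:T\text{ is a solution of }\fa\}.
\]
Let $\Rep_n(I)$ be the algebraic cone of all commuting tuples of $n\times n$ matrices annihilated by $I$, and let $\Sol_n(I)$ consist of the row contractions in it. Eigenvalues of a tuple are joint eigenvalues, and $\sigma(T)$ is the set of these.

\subsection{The Fock space}
We identify homogeneous polynomials of degree $n$ with symmetric tensors, and give them the Hilbert tensor norm. Any tensor $f=\sum_{|w|=n}c_wz^w$, symmetric or not, can be evaluated at a row contraction, and
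\begin{equation}\label{eq:tensor}
 \|f(T)\|\le\|f\|.
\end{equation}
Let $R_n=\C[z]_n/I_n$ with the quotient norm. Its dual is
\[
 X(n)=\spn\{z^{\otimes n}:z\in V\},
\]
where $z^{\otimes n}$ acts as evaluation at $z$. Multiplication by the coordinates on $\cF_I=\bigoplus_nR_n$ is a solution $S$ of $I$, and $1-\sum S_iS_i^*$ is the projection $P$ onto the constants. For every strict solution $T$ of $I$ on a space $H$, there is an isometry $K:H\to\cF_I\otimes H$ with $KT_i^*=(S_i^*\otimes1)K$; see \cite{Arv,Pop}.

\begin{definition}
An invertible linear map $A$ is \emph{essentially unitary on $V$} if
\[
 \lim_{n\to\infty}\ \sup\big\{\big|\,\|A^{\otimes n}\xi\|-1\big|:\xi\in X(n),\ \|\xi\|=1\big\}=0 .
\]
\end{definition}

Equivalently, $\tilde A=\bigoplus_nA^{\otimes n}|_{X(n)}$ is a compact perturbation of a unitary. Taking $\xi=z^{\otimes n}$ shows that such an $A$ preserves length on $V$.

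\subsection{Opposite algebras}
Let $\ol J$ be the ideal of the complex conjugate variety $\ol W$. The assignment $s\mapsto s$ defines a conjugate-linear $*$-isomorphism of $\cU_{\ol J}$ onto $\cU_J$. Hence $\cU_{\ol J}$ is the opposite algebra of $\cU_J$. A $*$-isomorphism that is linear or conjugate-linear will be called \emph{semilinear}.

\section{Motivation and examples}\label{sec:mot}

We first show that there are isomorphisms which do not come from a unitary change of variables. For a tuple $T$ write $\Gamma_T(Y)=\sum_iT_iYT_i^*$.

\begin{proposition}\label{prop:construct}
If $A$ is essentially unitary on $V$ and $AV=W$, then $\cU_I$ and $\cU_J$ are $*$-isomorphic.
\end{proposition}

\begin{proof}
The operator $\Gamma_{AS}^n(P)$ is supported on $R_n$. If $f\in R_n$ and $\xi=\ip{\cdot,f}\in X(n)$, then $\ip{\Gamma_{AS}^n(P)f,f}=\|A^{\otimes n}\xi\|^2$. Therefore $Q_0=\sum_n\Gamma_{AS}^n(P)$ is positive and invertible, $Q_0-1$ is compact, and $Q_0-\Gamma_{AS}(Q_0)=P$.

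The closed span $\mathcal E$ of the operators $S^\alpha S^{*\beta}$ contains every $S^\alpha PS^{*\beta}$, hence the compacts, hence $Q_0$. Strict solutions dilate to multiples of $S$ and are norm dense among all solutions. So $S^\alpha S^{*\beta}\mapsto s^\alpha s^{*\beta}$ extends to a unital contraction $\mathcal E\to\cU_I$, which is necessarily positive. The image $Q$ of $Q_0$ is positive and invertible, and
\[
 Q-\Gamma_{As}(Q)=1-\Gamma_s(1)\ge0 .
\]
It follows that $Q^{-1/2}(As)Q^{1/2}$ is a solution of $J$. It defines a $*$-homomorphism $\varphi:\cU_J\to\cU_I$. In the same way $A^{-1}$ gives $Q'\in\cU_J$ and $\psi:\cU_I\to\cU_J$.

Put $Y=Q^{1/2}\varphi(Q')Q^{1/2}$. Applying $\varphi$ to the equation for $Q'$ gives
\[
 Y-\Gamma_s(Y)=Q-\Gamma_{As}(Q)=1-\Gamma_s(1).
\]
For strict $T$ the map $\Gamma_T$ has no nonzero fixed point, so $Y(T)=1$. Thus $Y=1$, that is, $\varphi(Q')=Q^{-1}$. Consequently $\varphi\psi(s)=s$, and by symmetry $\psi=\varphi^{-1}$.
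\end{proof}

\begin{example}\label{ex:planes}
Let $V=V_1\cup V_2\subseteq\C^4$ be a union of two planes meeting only at $0$. The cosine of the angle between $V_1^{\otimes n}$ and $V_2^{\otimes n}$ tends to $0$. So every invertible map that is isometric on both planes is essentially unitary on $V$. All such varieties therefore have the same universal C*-algebra, although they fall into a continuum of unitary equivalence classes.
\end{example}

\begin{example}\label{ex:line}
The universal C*-algebra of a single contraction has the automorphism $s\mapsto ss^*s$, which cubes the positive part in the polar decomposition. It acts on characters by $z\mapsto z|z|^2$. So the results of the next section fail in dimension one.
\end{example}

\section{Isomorphisms and the complex structure of the character space}\label{sec:analytic}

Fix a semilinear $*$-isomorphism $\varphi:\cU_J\to\cU_I$. For $T\in\Sol_n(I)$, let $\Psi(T)$ be the tuple $\varphi(s)(T)$ if $\varphi$ is linear, and its entrywise conjugate otherwise. The maps $\Psi:\Sol_n(I)\to\Sol_n(J)$ are homeomorphisms. They preserve direct sums and unitary equivalence, and
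\begin{equation}\label{eq:Psi}
 \|\varphi(x)(T)\|=\|x(\Psi(T))\|,\qquad x\in\cU_J .
\end{equation}
We write $h:V\cap\ol\B\to W\cap\ol\B$ for the map at level $n=1$. Everything proved about $\Psi$ applies equally to $\Psi^{-1}$.

\subsection{Eigenvalues as topological singularities}

\begin{lemma}
$\Psi$ maps strict solutions to strict solutions.
\end{lemma}

\begin{proof}
Since $\Rep_n(I)$ is a cone, a point of norm one in $\Sol_n(I)$ has a neighbourhood of the form $N\times(0,1]$, with the point lying in $N\times\{1\}$. All local homology groups vanish there. Near a strict solution, $\Sol_n(I)$ is a complex algebraic set. Its fundamental class \cite{BH} gives a nonzero local homology class.
\end{proof}

\begin{lemma}\label{lem:manifold}
Suppose that $T\in\Rep_n(I)$ has $n$ distinct eigenvalues, and that these and $\mu$ are regular points of $V$. Then $\Rep_{n+1}(I)$ is a topological manifold near $T\oplus\mu$ if and only if $\mu\notin\sigma(T)$.
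\end{lemma}

\begin{proof}
The tuple $T\oplus\mu$ is diagonalizable, say with eigenvalues $\lambda_i$ of multiplicity $n_i$. The Riesz idempotents of a nearby tuple vary in the manifold $GL_{n+1}/\prod GL_{n_i}$. Using a local section, we see that the germ of $\Rep_{n+1}(I)$ is the product of a manifold with the germs of $\Rep_{n_i}(I)$ at the scalars $\lambda_i1$. The factors with $n_i=1$ are smooth.

If $\mu\in\sigma(T)$ there is one further factor, the germ of $\Rep_2(I)$ at $\mu1$. Let $m\ge2$ be the dimension of $V$ at $\mu$. Since $I$ is radical, the holomorphic functional calculus in a chart identifies this germ with that of all commuting $m$-tuples of $2\times2$ matrices at $0$. Two traceless $2\times2$ matrices commute only when they are linearly dependent. So we get $\C^m\times K$, where
\[
 K=\{v\otimes Y:v\in\C^m,\ Y\in M_2,\ \operatorname{tr}Y=0\}.
\]
The link of the cone $K$ is a circle bundle over $\PP^{m-1}\times\PP^2$. It is a closed orientable manifold of dimension $2m+3$, and by the Gysin sequence its second Betti number is positive. Hence the local homology at $T\oplus\mu$ is nonzero in two different degrees.
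\end{proof}

Let $\Omega$ be the set of regular points $\lambda\in V\cap\B$ such that $h(\lambda)$ is a regular point of $W$. It is open and dense in $V\cap\B$.

\begin{proposition}\label{prop:spectrum}
If $T\in\Sol_n(I)$ is strict and has $n$ distinct eigenvalues, then $\sigma(\Psi(T))=h(\sigma(T))$. In particular $\Psi(T)$ is diagonalizable.
\end{proposition}

\begin{proof}
By continuity we may move the eigenvalues slightly and assume that $\sigma(T)\subseteq\Omega$. We may also assume that $T$ is upper triangular. Let $T(r)$ be obtained by multiplying the $(i,j)$ entries by $r^{j-i}$. For $|r|=1$ this is unitarily equivalent to $T$. By the maximum principle, $T(r)$ is a strict solution for $0\le r\le1$, and its eigenvalues are those of $T$.

The set of $r\in[0,1]$ with $\sigma(\Psi(T(r)))=h(\sigma(T))$ is closed. It contains $0$, because $T(0)$ is diagonal. For $r$ near a point of this set, $\Psi(T(r))$ has $n$ distinct eigenvalues, all regular. If $\mu\in\sigma(T)$, then $T(r)\oplus\mu$ is not a manifold point, so neither is $\Psi(T(r))\oplus h(\mu)$. Lemma~\ref{lem:manifold} gives $h(\mu)\in\sigma(\Psi(T(r)))$. The set is thus also open, and so contains $1$.
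\end{proof}

\subsection{Complex directions}
We write $[v]$ for the complex line spanned by $v\ne0$.

\begin{lemma}\label{lem:secant}
Let $\lambda_n\ne\mu_n$ be points of $V\cap\B$ converging to $\lambda\in\B$, with $[\lambda_n-\mu_n]\to[v]$. Then $[h(\lambda_n)-h(\mu_n)]$ converges to a line $\theta_\lambda[v]$ which depends only on $(\lambda,[v])$. This dependence is continuous, and $\theta_\lambda$ is injective.
\end{lemma}

\begin{proof}
Choose unit vectors $v_n\in[\lambda_n-\mu_n]$ converging to a unit vector $v$. For small $\eps>0$ the tuples
\[
 T_n=\begin{pmatrix}\lambda_n&\eps v_n\\0&\mu_n\end{pmatrix}\longrightarrow T=\begin{pmatrix}\lambda&\eps v\\0&\lambda\end{pmatrix}
\]
are strict solutions. As $T$ is not scalar, neither is $\Psi(T)$. Its traceless part is therefore a nonzero tensor $w\otimes Y$. By Proposition~\ref{prop:spectrum}, the traceless part of $\Psi(T_n)$ has the form $(h(\lambda_n)-h(\mu_n))\otimes Y_n$. So the limit exists and equals $[w]$, which is a continuous function of $T$. Injectivity follows from the same statement for $\Psi^{-1}$.
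\end{proof}

The next lemma makes no assumption of differentiability. It relies on Menchoff's theorem: a sense preserving homeomorphism $f$ of plane domains is conformal if at every point $\zeta$ the ratio of the maximum to the minimum of $|f(\zeta+\eps)-f(\zeta)|$ on $|\eps|=r$ tends to $1$ as $r\to0$ (see \cite{Geh}).

\begin{lemma}\label{lem:local}
Let $h$ be a homeomorphism between open subsets of $\C^m$, $m\ge2$, that satisfies the conclusion of Lemma~\ref{lem:secant}. Then $h$ is locally holomorphic or antiholomorphic.
\end{lemma}

\begin{proof}
Fix $\lambda$, write $\theta=\theta_\lambda$, and let $\eps_n\to0$ be nonzero complex numbers. Put
\[
 H_n(x)=\big(h(\lambda+\eps_nx)-h(\lambda)\big)/s_n,
\]
with scalars $s_n$ chosen so that $H_n(e_1)$ has a nonzero limit.

Suppose that $H_n(y)$ has a nonzero limit, that $x_n\to x$, and that $x,y$ are independent. The vectors $H_n(x_n)$, $H_n(x_n)-H_n(y)$ and $H_n(y)$ have the distinct limiting directions $\theta[x]$, $\theta[x-y]$ and $\theta[y]$. The first vector is the sum of the other two, so it too has a nonzero limit. Applying this twice, we obtain a map $L$ such that $H_n(x_n)\to L(x)\ne0$ whenever $x_n\to x\ne0$. With $L(0)=0$, we have $L(x)-L(y)\in\theta[x-y]$ for all $x\neq y$.

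If $x,y$ are independent, then $L(x+y)-L(x)-L(y)$ lies in $\theta[x]\cap\theta[y]=\{0\}$. Write $L(cx)=\chi_x(c)L(x)$. Expanding $L(cx+cy)$ shows that $\chi_x=\chi_y$. So $\chi=\chi_x$ is independent of $x$, and is therefore multiplicative. It is also additive, because $L((c+c')x+y)=L(cx)+L(c'x+y)$. Moreover $\chi(c)$ is a cross ratio of the collinear points $\theta[e_1]$, $\theta[e_2]$, $\theta[e_1+e_2]$, $\theta[e_1+ce_2]$. Hence it is independent of $(\eps_n)$ and continuous in $(\lambda,c)$. Thus $\chi$ is the identity or complex conjugation, and the choice is locally constant. Conjugating $h$ if necessary, assume that $\chi$ is the identity.

Let $v\ne0$, and let $\ell$ be a linear form that does not vanish on $\theta_\lambda[v]$. By hypothesis $f(\zeta)=\ell(h(\lambda+\zeta v))$ is injective near $0$. By what we have shown, at each $\zeta$ near $0$,
\[
 \frac{f(\zeta+c_n\eps_n)-f(\zeta)}{f(\zeta+\eps_n)-f(\zeta)}\longrightarrow c\qquad\text{whenever }\eps_n\to0,\ c_n\to c\ne0 .
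\]
So $f$ is sense preserving, and it is conformal by Menchoff's theorem. It follows that $h$ is holomorphic on every complex line, hence holomorphic.
\end{proof}

\begin{theorem}\label{thm:holo}
For each irreducible component $V_i$ of $V$, the map $h$ is holomorphic or antiholomorphic on $M=(V_i\cap\B)\setminus\Sing V$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:local} applies near each point of $\Omega$, with linear projections as charts. The set $M$ is a connected manifold, of complex dimension $m$ say. Its image is open in $W$, so $W$ has dimension $m$ along $h(M)$. The closed set $M\setminus\Omega$ is homeomorphic to $h(M)\cap\Sing W$, and so has topological dimension at most $2m-2$. Such a set does not disconnect $M$ \cite[Theorem IV\,4]{HW}. Hence $h$ has a single type on $M\cap\Omega$, say holomorphic.

Choose a polynomial $q$ that vanishes on $\Sing W$ but on no component of $W$. The continuous function $q\circ h$ is holomorphic off its zero set, hence holomorphic on $M$ by Rad\'o's theorem. So $M\setminus\Omega$ lies in a proper analytic subset of $M$, and is removable for $h$.
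\end{proof}

\section{Linear maps and ideals supported at the origin}\label{sec:linear}

Let $z\in V_i$ be a unit vector. If $z$ is a regular point of $V$, then $t\mapsto h(tz)$ is holomorphic or antiholomorphic on $\D\setminus\{0\}$, according to the type of $V_i$, and hence on $\D$. By continuity the same holds for every unit vector $z\in V_i$.

\begin{proposition}\label{prop:normal}
After replacing $\varphi$ by another semilinear $*$-isomorphism, and possibly $J$ by $\ol J$, we have $\|h(z)\|=\|z\|$ and $h(tz)=th(z)$ for $z\in V\cap\B$ and $|t|\le1$.
\end{proposition}

\begin{proof}
Let $a=h(0)$ and $a'=h^{-1}(0)$, and suppose that these are nonzero. Compose $t\mapsto h(ta'/\|a'\|)$ with a hyperbolic isometry of $\D$ to get a holomorphic $G:\D\to\B$ with $G(0)=0$ and $G(\|a'\|)=a$. The Schwarz lemma gives $\|a\|\le\|a'\|$, and by symmetry equality holds. Hence $G$ is linear. So $h$ is a hyperbolic isometry of the disc $[a']\cap\B$ onto the disc $[a]\cap\B$.

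We now use the disc trick of \cite[Proposition 4.7]{DRS}. The preimage of the circle $\{e^{it}a\}$ is a hyperbolic circle about $a'$ through $0$, so it contains a point of norm $\|a'\|$. Thus there are rotations $\rho,\rho'$ such that $h\rho'h^{-1}\rho h$ fixes $0$. Rotations are induced by gauge automorphisms, so we may assume that $h(0)=0$.

The Schwarz lemma for $h$ and $h^{-1}$ now gives $\|h(z)\|=\|z\|$. By its equality case, on each component either $h(tz)=th(z)$ or $h(tz)=\bar th(z)$. Suppose that the first holds on $V_i$ and the second on $V_j$. Take $z\in V_i$ and $w\in V_j$ with $h(z),h(w)$ independent. The points $e^{it}z/n$ and $e^{it}w/n$ have secant $[z-w]$ for every $t$. Their images have secant $[e^{it}h(z)-e^{-it}h(w)]$, which varies with $t$. This contradicts Lemma~\ref{lem:secant}, so all components have the same type. Composing $\varphi$ with the conjugation $\cU_{\ol J}\to\cU_J$ replaces $h$ by $\bar h$, which finishes the proof.
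\end{proof}

We keep this normalization, and extend $h$ to $V$ by homogeneity.

Let $Z_j\subseteq V\cap\B$ be sets of $k$ points shrinking to the origin. Along a subsequence, their ideals converge in the Hilbert scheme to an ideal $\fq$ of codimension $k$. This means that, in a suitable fixed monomial basis, the multiplication matrices of $\C[z]/I(Z_j)$ converge to those of $\C[z]/\fq$. We write $Z_j\to\fq$. The ideal $\fq$ contains a power of $\fm$, and also every limit of polynomials $f_j\in I(Z_j)$ of bounded degree.

\begin{lemma}\label{lem:collide}
Suppose that $Z_j\to\fq$, and let $T$ be a strict matrix solution of $\fq$. Then $\Psi(T)$ is nilpotent. If $f$ is a polynomial with $f(0)=0$ such that $f\circ h$ is constant on each $Z_j$, then $f(\Psi(T))=0$.
\end{lemma}

\begin{proof}
The module defined by $T$ is a quotient of some $(\C[z]/\fq)^N$. In a suitable basis this free module is given by $\left(\begin{smallmatrix}T'&*\\0&T\end{smallmatrix}\right)$. Since $T'$ is nilpotent, we may choose the basis so that $T'$ is strict. Conjugation by $\eps1\oplus1$ makes the corner as small as we wish, and the free module is the limit of the modules $(\C[z]/I(Z_j))^N$. So, along a subsequence, $T'\oplus T$ is a limit of strict diagonalizable solutions $T_j$ with $\sigma(T_j)\subseteq Z_j$.

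Let $c_j$ be the value of $f\circ h$ on $Z_j$, so that $c_j\to0$. The components of $W$ have dimension at least two, so $W\cap\{f=c_j\}$ has no isolated points. Hence neither has its preimage under $h$. We can therefore move the eigenvalues of $T_j$ slightly within this preimage and make them distinct. By Proposition~\ref{prop:spectrum}, $f(\Psi(T_j))=c_j1$ and the eigenvalues of $\Psi(T_j)$ tend to $0$. Now pass to the limit $\Psi(T')\oplus\Psi(T)$. The first assertion is the case $f=0$ of this argument.
\end{proof}

\begin{proposition}\label{prop:linear}
The map $h$ is the restriction of an invertible linear map $A$.
\end{proposition}

\begin{proof}
If $Z\subseteq V$ consists of $d+1$ affinely independent points, then $tZ\to\fm^2$ as $t\to0$. Such sets exist because $V$ spans. Every nilpotent commuting tuple of $2\times2$ matrices is annihilated by $\fm^2\supseteq I$. By Lemma~\ref{lem:collide} for $\Psi$ and $\Psi^{-1}$, the map $\Psi$ is a bijection between the strict nilpotent commuting $2\times2$ tuples in $d$ and in $d'$ variables.

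Let $\ell$ be a linear form that vanishes on no component of $W$, and suppose that $u=\ell\circ h$ is not the restriction of a linear form. If the set $\{u=1\}$ lay in an affine hyperplane $\{\ell'=c\}$, then $\ell'=cu$ on $V$ by homogeneity and density. This is impossible both for $c=0$ and for $c\ne0$. So we can choose $Z\subseteq\{u=1\}$. By Lemma~\ref{lem:collide}, $\ell$ then annihilates every strict nilpotent commuting $2\times2$ tuple, which is absurd.

Forms $\ell$ of this kind span the dual space, so $h$ is linear. The same is true of $h^{-1}$, and both varieties span.
\end{proof}

\begin{theorem}\label{thm:ideals}
Let $I+\fm^N\subseteq\fa\subseteq\fm$, and put $\fa'=\{f\circ A^{-1}:f\in\fa\}$. Then $\|\varphi(x)\|_\fa=\|x\|_{\fa'}$ for all $x\in\cU_J$.
\end{theorem}

\begin{proof}
Let $f\in\fa$ vanish on no component of $V$. Such elements span $\fa$. The lines in $V$ on which $f$ is not identically zero have dense union. Hence there is a finite union $C$ of them with $I(C)\subseteq I+\fm^N$. Let $k$ be the sum of the orders of vanishing of $f$ at $0$ on these lines. For small nonzero $c_j\to0$, the equation $f=c_j$ has a set $Z_j$ of exactly $k$ solutions in $C$ near $0$. We may assume that $Z_j\to\fq$, and then $\fq\supseteq I(C)+(f)$.

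The local ring $\cO_{C,0}$ has finite codimension in $\bigoplus\C\{t\}$, with one summand for each line. Multiplication by $f$ is injective and has the same index on both. So $\dim\cO_{C,0}/(f)=k$. As $\fq$ also has codimension $k$, it agrees with $I(C)+(f)$ locally at $0$. Therefore $\fq\subseteq\fa$. By Lemma~\ref{lem:collide}, $f\circ A^{-1}$ annihilates $\Psi(T)$ for every strict matrix solution $T$ of $\fa$. By symmetry, $\Psi$ maps the strict matrix solutions of $\fa$ onto those of $\fa'$.

In view of \eqref{eq:Psi}, it remains to see that these solutions suffice to compute $\|\cdot\|_\fa$ (compare \cite{CR}). Since $\fa$ has finite codimension, the space of any solution is a directed union of finite dimensional invariant subspaces. The restrictions to these converge $*$-strongly to the solution, so matrices suffice. A matrix solution $T$ may be taken strictly upper triangular. The tuples $T(r)$ from the proof of Proposition~\ref{prop:spectrum} are then similar to $T$ for $0<r<1$, and converge to it as $r\to1$. By the Schwarz lemma they have norm at most $r$.
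\end{proof}

\section{Recovering the norm in high degrees}\label{sec:norms}

In this section $A$ is an invertible linear map that takes $V$ onto $W$ and preserves length on $V$. We use it to identify the two varieties, and put
\[
 b(z,w)=\ip{Az,Aw}-\ip{z,w},\qquad \ip{z,w}_t=\ip{z,w}+t\,b(z,w)\quad(0\le t\le1).
\]
A subscript $t$ on the norm of a tensor or polynomial refers to this inner product. Thus $\|\xi\|_1=\|A^{\otimes n}\xi\|$. The algebras $\cU_0=\cU_I$ and $\cU_1=\cU_J$ are universal for the same ideal $I$, with the row condition taken in coordinates that are orthonormal for $\ip{\,,}_0$ and $\ip{\,,}_1$, respectively. We write $\|\cdot\|_{\fa,0}$ and $\|\cdot\|_{\fa,1}$ for the associated seminorms.

\begin{definition}
Let $n$ range over an infinite set. A sequence of nonzero vectors $\xi_n\in X(n)$ is \emph{localized} if
\[
 \xi_n(f)=\ip{f(Z_n)v_n,w_n},\qquad f\in R_n,
\]
where $k$ is fixed, $v_n,w_n\in\C^k$, and $Z_n\in\Rep_k(I)$ converges to a scalar tuple $p1$ with $\|p\|=1$.
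\end{definition}

\subsection{Relations that link a low degree to a high one}

\begin{proposition}\label{prop:wire}
Suppose that $\varphi:\cU_1\to\cU_0$ is a semilinear $*$-isomorphism such that $\|\varphi(x)\|_{\fa,0}=\|x\|_{\fa,1}$ whenever $I+\fm^N\subseteq\fa\subseteq\fm$ for some $N$. Then $\|\xi_n\|_1/\|\xi_n\|_0\to1$ for every localized sequence.
\end{proposition}

\begin{proof}
By symmetry it is enough to rule out that $\|\xi_n\|_1\ge\kappa\|\xi_n\|_0$ for infinitely many $n$, where $\kappa>1$. Suppose that this happens, and discard the other $n$. Choose $M$ so large that
\begin{equation}\label{eq:choice}
 r:=\frac1{\kappa M}<\frac1{\sqrt{1+M^2}},
\end{equation}
and normalize so that $\|\xi_n\|_0=M$. Use coordinates that are orthonormal for $\ip{\,,}_1$, with $p=e_1$. For $i\ge2$ let
\[
 g_{n,i}(z)=\det\big(z_i1-z_1Z_{n,i}Z_{n,1}^{-1}\big).
\]
These forms of degree $k$ converge to $z_i^k$. They annihilate $Z_n$ by the Cayley--Hamilton theorem, so $\xi_n$ vanishes on their multiples. Since $z_2^k\notin I$, we can choose $c$ so that $g=cz_2^k$ has norm $\|g\|_0=1$ in $R_k$. Put $g_n=cg_{n,2}$, and for large $n$ define
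\begin{align*}
 \fa_n&=I+\fm g_n+\big(f-\xi_n(f)\,g_n:f\in\C[z]_n\big),\\
 \fb_n&=I+\fm g+\big(f-r^{-1}f(p)\,g:f\in\C[z]_n\big).
\end{align*}
Both ideals lie between $I+\fm^{n+1}$ and $\fm$. Fix a free ultrafilter $\omega$ on the set of our indices $n$. We claim that
\begin{equation}\label{eq:compare}
 \lim_\omega\|x\|_{\fa_n,1}\le\liminf_n\|x\|_{\fb_n,1}\qquad\text{for all }x\in\cU_1 .
\end{equation}

\smallskip\noindent\emph{Step 1: the claim leads to a contradiction.}
By hypothesis, \eqref{eq:compare} also holds in $\cU_0$. We apply it there to $x=g(s)$. Modulo $\fb_n$ we have $g\equiv r\ip{z,p}_0^n$, so $\|g(s)\|_{\fb_n,0}\le r$.

Let $\eta_n$ be the functional on $R_k$ with $\eta_n(g_n)=1$ and $\|\eta_n\|_0=1/\|g_n\|_0$. The functional $\xi_n+\eta_n$ on $\cF_I$ vanishes on $\fm g_n$, on $\fm^{n+1}$, and on each $f-\xi_n(f)g_n$. So it annihilates $\fa_n$. Its value at $g_n$ is $1$, and its norm tends to $\sqrt{1+M^2}$. Let $S$ act on $\cF_I$ modulo the closure of $\fa_n$, and apply $g_n(S)$ to the class of $1$. This gives
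\[
 \liminf_n\|g(s)\|_{\fa_n,0}\ge(1+M^2)^{-1/2},
\]
which contradicts \eqref{eq:choice}. It remains to prove \eqref{eq:compare}. From here on all norms refer to $\ip{\,,}_1$.

\smallskip\noindent\emph{Step 2: a limit solution.}
Choose solutions $T^{(n)}$ of $\fa_n$ with $\|x(T^{(n)})\|\ge\|x\|_{\fa_n,1}-1/n$. Their ultraproduct $T$, acting on a space $H$, is a solution of $I+\fm g$, and $\|x(T)\|$ is the left side of \eqref{eq:compare}. We show that for every $m$,
\begin{equation}\label{eq:divisible}
 g(T)=T_1^mX_m,\quad\text{where $X_m$ commutes with $T$ and }\|X_m\|\le r .
\end{equation}

Let $\hat\xi_n=\xi_n/\|\xi_n\|$. Fix $i\ge2$, let $E_a$ be the projection onto $e_i$ in the $a$th tensor factor, and put $E=\frac1n\sum_aE_a$. The contraction of $\hat\xi_n$ with $g_{n,i}$ is zero, so $E_1\cdots E_k\hat\xi_n\to0$. By symmetry and Jensen's inequality,
\[
 \ip{E_1\hat\xi_n,\hat\xi_n}^k=\ip{E\hat\xi_n,\hat\xi_n}^k\le\ip{E^k\hat\xi_n,\hat\xi_n}=\|E_1\cdots E_k\hat\xi_n\|^2+O(1/n)\longrightarrow0 .
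\]
So for fixed $m$ the vector $\hat\xi_n$ is within $o(1)$ of a tensor that begins with $e_1^{\otimes m}$. The polynomial $f_n$ with tensor $\ol{\xi_n}/\|\xi_n\|^2$ satisfies $\xi_n(f_n)=1$, and it can be written as $z_1^{\otimes m}\otimes f_n'+o(1)$ with $\|f_n'\|\le r$. Since $g_n(T^{(n)})=f_n(T^{(n)})$, inequality \eqref{eq:tensor} gives \eqref{eq:divisible}, with $X_m$ the ultraproduct of the operators $f_n'(T^{(n)})$.

\smallskip\noindent\emph{Step 3: $g(T)$ factors through a unitary.}
We use the unitary asymptote of $T_1$ \cite{SNF}. On the Hausdorff completion of $H$ in the seminorm $\lim_m\|T_1^my\|$, the operator $T_1$ induces an isometry. Let $U$, acting on $K$, be its minimal unitary extension, and let $\alpha:H\to K$ be the canonical contraction. Then $\alpha T_1=U\alpha$. For $i\ge2$ and $a>0$, the row condition gives
\[
 (1+a)^2\|T_1^{m+1}T_iy\|^2=\|T_1(aT_1^mT_iy)+T_i(T_1^{m+1}y)\|^2\le a^2\|T_1^mT_iy\|^2+\|y\|^2 .
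\]
Letting $m\to\infty$ and then $a\to\infty$, we get $\alpha T_i=0$.

For $j\ge0$ let $Y_j$ be the weak limit of $T_1^{m-j}X_m$ along a fixed free ultrafilter in $m$. These operators commute with $T$, and
\[
 Y_0=g(T),\qquad T_1Y_{j+1}=Y_j,\qquad\|Y_jy\|\le r\|\alpha y\| .
\]
Hence $\beta(U^{-j}\alpha y)=r^{-1}Y_jy$ defines a contraction $\beta:K\to H$. Both $\alpha$ and $\beta$ intertwine $T$ with $Up=(U,0,\dots,0)$. Since $T_1^{j+1}Y_j=T_1g(T)=0$, we have
\[
 \beta\alpha=r^{-1}g(T),\qquad\alpha\beta=0 .
\]

\smallskip\noindent\emph{Step 4: closing a loop.}
Let $L=n-k$. Put $H_0=K$ and $H_1=\dots=H_{L-1}=H$, with indices modulo $L$. On $\bigoplus_jH_j$ let $D=Up\oplus T\oplus\dots\oplus T$. Let $\Theta$ map $H_j$ to $H_{j+1}$, by $\beta U^{-n}$ for $j=0$, by $\alpha$ for $j=L-1$, and by the identity otherwise. Then $\Theta$ is a contraction commuting with $D$. So $T'=(\Theta D_1,\dots,\Theta D_d)$ is a solution of the homogeneous ideal $I+\fm g$.

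The operator $\Theta^L$ is $0$ on $H_0$ and is $\beta U^{-n}\alpha$ on the other summands. Also $g(Up)=0$. For $f\in\C[z]_n$ we have $\beta U^{-n}\alpha f(T)=f(p)\beta\alpha$, and hence
\[
 f(T')=\Theta^k\Theta^Lf(D)=r^{-1}f(p)\,\Theta^kg(D)=r^{-1}f(p)\,g(T').
\]
Thus $T'$ is a solution of $\fb_n$.

Finally let $x_0$ be a $*$-polynomial of degree $N$, and let $y\in H$. For $N<j<L-N$, the $j$th component of $x_0(T')(0,y,\dots,y)$ is $x_0(T)y$. Therefore $\liminf_n\|x_0(T')\|\ge\|x_0(T)\|$. By approximation the same holds for $x$, and this is \eqref{eq:compare}.
\end{proof}

\subsection{A finiteness principle}
We now show that localized sequences control all of $X(n)$. Given $t\in[0,1]$, a basis $e=(e_1,\dots,e_d)$ that is orthonormal for $\ip{\,,}_t$, and $0<\delta\le1$, we magnify $V$ near $e_1$ by setting
\[
 z(x)=e_1+\delta\sum_{i\ge2}x_ie_i,\qquad V_{e,\delta}=\{x\in\C^{d-1}:z(x)\in V\}.
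\]
For $F(x,y)=\sum c_{\alpha\beta}x^\alpha\bar y^\beta$ and a linear functional $\lambda$ on polynomials, write
\[
 F[\lambda]=\sum c_{\alpha\beta}\lambda(x^\alpha)\ol{\lambda(x^\beta)} .
\]
Suppose that $\lambda$ annihilates the polynomials that vanish on $V_{e,\delta}$. In each bounded degree it is then a combination of point evaluations on $V_{e,\delta}$. So $F[\lambda]$ depends only on the restriction of $F$ to $V_{e,\delta}\times V_{e,\delta}$.

\begin{lemma}\label{lem:apriori}
On $V_{e,\delta}\times V_{e,\delta}$, the function $\delta^{-2}b(z(x),z(y))$ agrees with a polynomial $F$ in $x$ and $\bar y$ whose degree and coefficients are bounded independently of $t$, $e$ and $\delta$.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_N$ be the linear spans of the components of $V$, ordered so that the distances $\rho_k$ from $e_1$ to $L_k$ increase. A linear map that preserves length on an irreducible homogeneous variety is isometric on its span \cite[Proposition 7.6]{DRS}. So $b$ vanishes on each $L_k\times L_k$.

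Let $q_m$ be the projection of $e_1$ onto $L_1\cap\dots\cap L_m$. The distance to an intersection of subspaces is comparable to the largest of the distances to them, so $\|e_1-q_m\|=O(\rho_m)$. Also
\begin{equation}\label{eq:shift}
 b(z,w)=b(z-q_m,w-q_m)\qquad\text{for }z,w\in L_1\cup\dots\cup L_m .
\end{equation}

Let $j$ be the number of $k$ with $\rho_k\le\delta$. For $k>j$ let $\pi_k$ be the projection onto $L_k^\perp$, and put $w_k(x)=1-\rho_k^{-2}\ip{z(x),\pi_ke_1}_t$. This is a linear form in $x$ with coefficients at most $\delta/\rho_k$, and it equals $1$ when $z(x)\in L_k$. Define
\[
 \psi_j=\prod_{i>j}(1-w_i^2),\qquad\psi_k=w_k^2\prod_{i>k}(1-w_i^2)\quad(k>j).
\]
Then $\sum_{k\ge j}\psi_k=1$, and $\psi_k(x)=0$ if $z(x)\in L_i$ for some $i>k$. In particular, if $j=0$ then $\psi_0$ vanishes on $V_{e,\delta}$. By \eqref{eq:shift} we may take
\[
 F(x,y)=\sum_{k,l\ge\max(j,1)}\psi_k(x)\ol{\psi_l(y)}\;b\Big(\frac{z(x)-q_m}{\delta},\frac{z(y)-q_m}{\delta}\Big),\qquad m=\max(k,l).
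\]
The last factor has coefficients $O(1+\rho_m^2/\delta^2)$. All the $\psi_k$ have bounded coefficients, and for $m>j$ those of $\psi_m$ are $O(\delta^2/\rho_m^2)$.
\end{proof}

We shall need to deform a functional on a limit of the varieties $V_{e,\delta}$ into matrix coefficients. The next lemma does this, using two facts from local algebra. Prime ideals of an analytic local ring remain prime in the completion \cite[\S\S44--45]{Nag}. In a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection eventually enters each power of the maximal ideal (Chevalley's lemma, \cite[Ch.~VIII, Theorem 13]{ZS}).

\begin{lemma}\label{lem:lift}
Let $\mathcal K\subseteq\C\{\tau\}[x]$ be an ideal modulo which $\tau$ is not a zero divisor, and let $I_\infty\subseteq\C[x]$ be its image at $\tau=0$. Let $\lambda$ be a functional that annihilates $I_\infty$, and fix $D_0$. Then there are a commuting tuple of matrices $Y(\tau)$, holomorphic near $0$ and annihilated by $\mathcal K$, and vectors $v,w$, such that $\lambda(u)=\ip{u(Y(0))v,w}$ whenever $\deg u\le D_0$.
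\end{lemma}

\begin{proof}
By Krull's theorem, $I_\infty$ is the intersection of the ideals $I_\infty+\fm_y^N$, where $\fm_y$ is the maximal ideal of a zero $y$ of $I_\infty$. So in degrees at most $D_0$, the functional $\lambda$ is a finite sum of functionals that each annihilate one such ideal. Taking direct sums, we may assume that there is only one.

Let $B=\C\{\tau,x-y\}/(\mathcal K)$. By flatness, $\tau$ lies in no associated prime of $B$. Enlarge each associated prime to a prime $\fp$ with $\tau\notin\fp$ and $\dim B/\fp=1$. Let $J_m$ be the intersection of the symbolic powers $\fp^{(m)}$ of these finitely many primes. An element of $\bigcap_mJ_m\hat B$ vanishes in the localization of $\hat B$ at each $\fp\hat B$. Every associated prime of $\hat B$ lies in one of these primes, so the element is zero. By Chevalley's lemma, some $J_m$ lies in the $N$th power of the maximal ideal of $B$.

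The ring $B/J_m$ has dimension one, and $\tau$ is not a zero divisor in it. So it is a finite free $\C\{\tau\}$-module. Let $Y(\tau)$ be the matrices of multiplication by $x$ on this module. Its fibre at $0$ maps onto $\C[x]/(I_\infty+\fm_y^N)$, so $\lambda$ is a matrix coefficient of $Y(0)$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\|\xi_n\|_1/\|\xi_n\|_0\to1$ for every localized sequence, then $A$ is essentially unitary on $V$.
\end{proposition}

\begin{proof}
Let $D_0$ bound the degrees in Lemma~\ref{lem:apriori}. Take $n>D_0$ and $\delta=n^{-1/2}$. For a functional $\lambda$ on the polynomials of degree less than $n$, put
\[
 N(\lambda)=\sum_{|\alpha|<n}\frac{|\lambda(x^\alpha)|^2}{3^{|\alpha|}\alpha!}.
\]
Let $\kappa_n$ be the supremum of $|F[\lambda]|$ over all $t$, $e$ and $\lambda$, where $F$ is given by Lemma~\ref{lem:apriori}, $N(\lambda)\le1$, and $\lambda$ annihilates the polynomials that vanish on $V_{e,\delta}$.

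\smallskip\noindent\emph{Step 1: it suffices to show that $\kappa_n\to0$.}
We average over coherent states, as in the proof of the quantum de Finetti theorem \cite{CKMR}. Fix $t$ and $\xi\in X(n)$. Let $de$ be the invariant probability measure on orthonormal bases for $\ip{\,,}_t$, and let $z_1,z'$ be the coordinates in the basis $e$. Define
\[
 \lambda_e(x^\alpha)=n^{|\alpha|/2}\,\xi\big(z_1^{n-|\alpha|}z'^\alpha\big),\qquad|\alpha|<n .
\]
This functional annihilates the polynomials that vanish on $V_{e,\delta}$, because their homogenizations of degree $n$ lie in $I$.

Let $d_n=\dim\C[z]_n$. The vector $\lambda_e(z(x))$ is the contraction of $\xi$ with $z_1^{n-1}$. Moreover $d_{n-1}\int z_1^{n-1}\bar w_1^{n-1}\,de=\ip{z,w}_t^{n-1}$. Hence
\[
 \frac d{dt}\|\xi\|_t^2=n\big(b\otimes\ip{\,,}_t^{\otimes(n-1)}\big)(\xi,\xi)=d_{n-1}\int F[\lambda_e]\,de .
\]
By Schur orthogonality, for $j=|\alpha|$,
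\[
 d_n\int|\lambda_e(x^\alpha)|^2\,de=n^j\,\frac{\alpha!\,(n-j)!}{n!}\,\|\xi\|_t^2\le\alpha!\exp(j)\,\|\xi\|_t^2 .
\]
Since $\exp(1)<3$, we get $d_{n-1}\int N(\lambda_e)\,de\le C\|\xi\|_t^2$, where $C$ depends only on $d$. Thus $\big|\frac d{dt}\log\|\xi\|_t^2\big|\le C\kappa_n$, and we integrate over $[0,1]$.

\smallskip\noindent\emph{Step 2: passing to an arc.}
Suppose that $\kappa_n\not\to0$. Let $\fj(e,\delta)$ be the homogeneous ideal of the polynomials $f(x_1e_1+\delta\sum_{i\ge2}x_ie_i)$, $f\in I$. Choose data $t,e,F,\lambda$ that nearly attain $\kappa_n$. Along a subsequence these converge (the functionals on each monomial), the ideals $\fj(e,\delta)$ converge in each degree, and the limits $F_\infty,\lambda_\infty$ satisfy
\begin{equation}\label{eq:nonzero}
 F_\infty[\lambda_\infty]\ne0 .
\end{equation}
The limit ideal $\fj$ has the same Hilbert function as $I$. Let $I_\infty$ be obtained from $\fj$ by setting $x_1=1$. Then $\lambda_\infty$ annihilates $I_\infty$.

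By the uniform regularity bound for subschemes with a given Hilbert polynomial \cite[Lecture 14]{Mum}, there is a $D$ such that a homogeneous ideal with this Hilbert function is determined, in all large degrees, by its part of degree $D$. Consider the tuples $(t,e,\delta,F,\fj(e,\delta)_D)$ with $\delta>0$, where $F$ has degree at most $D_0$ and agrees with $\delta^{-2}b(z(x),z(y))$ on $V_{e,\delta}\times V_{e,\delta}$. They form a semialgebraic set, and our limit lies in its closure. The curve selection lemma \cite[Proposition 8.1.13]{BCR} gives a real analytic arc $t(\tau),e(\tau),\delta(\tau),F_\tau$ that lies in this set for $\tau>0$ and reaches the limit at $\tau=0$. By the choice of $D$, the limit ideal along the arc also dehomogenizes to $I_\infty$.

Take the ideal generated by $\fj(e(\tau),\delta(\tau))$ over $\C\{\tau\}$, saturate it with respect to $\tau$, and set $x_1=1$. The result is an ideal $\mathcal K$ as in Lemma~\ref{lem:lift}, with image $I_\infty$ at $\tau=0$. Let $Y(\tau),v,w$ be given by that lemma for $\lambda_\infty$. Put
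\[
 \lambda_\tau(u)=\ip{u(Y(\tau))v,w},\qquad Z(\tau)=e_1(\tau)\otimes1+\delta(\tau)\sum_{i\ge2}e_i(\tau)\otimes Y_i(\tau).
\]
Then $Z(\tau)$ is annihilated by $I$ and tends to the scalar $e_1(0)$, which is therefore a unit vector in $V$. For small $\tau>0$, the functional $\lambda_\tau$ annihilates the polynomials that vanish on $V_{e(\tau),\delta(\tau)}$.

\smallskip\noindent\emph{Step 3: the contradiction.}
Fix $c>0$, and choose $\tau_n\to0$ with $n\delta(\tau_n)^2=c$. Define $\xi_n\in X(n)$ by $\xi_n(f)=\ip{f(Z(\tau_n))v,w}$. For $\nu=0,1$, we have on $V_{e,\delta}\times V_{e,\delta}$ that
\[
 \ip{z(x),z(y)}_\nu=1+\delta^2\big(\ip{x,y}+(\nu-t)F(x,y)\big).
\]
Now $\|\xi_n\|_\nu^2$ is the $n$th power of this function, evaluated at $[\lambda_{\tau_n}]$. The matrices $Y(\tau_n)$ converge, so
\[
 \|\xi_n\|_\nu^2\longrightarrow\exp\Big(c\ip{x,y}+c\,(\nu-t(0))F_\infty(x,y)\Big)[\lambda_0].
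\]
By hypothesis, the limits for $\nu=0$ and $\nu=1$ agree for every $c>0$ (terms with $\xi_n=0$ do no harm). Differentiating at $c=0$ gives $F_\infty[\lambda_0]=0$. Since $\lambda_0=\lambda_\infty$ in degrees at most $D_0$, this contradicts \eqref{eq:nonzero}.
\end{proof}

\section{Classification of the algebras}\label{sec:class}

\begin{theorem}\label{thm:main}
Let $I$ and $J$ be radical homogeneous ideals. Assume that their zero sets $V$ and $W$ span the ambient spaces, and that all their irreducible components have dimension at least two. The following are equivalent.
\begin{enumerate}
\item $\cU_I$ is $*$-isomorphic to $\cU_J$ or to its opposite.
\item There is an invertible linear map $A$, taking $V$ onto $W$ or $\ol W$, which preserves length on $V$ and satisfies $\|A^{\otimes n}\xi_n\|/\|\xi_n\|\to1$ for every localized sequence.
\item There is an invertible linear map $A$, taking $V$ onto $W$ or $\ol W$, which is essentially unitary on $V$.
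\end{enumerate}
When these hold, $\cA_I$ is similar to $\cA_J$ or to $\cA_{\ol J}$.
\end{theorem}

\begin{proof}
Assume (1). Propositions~\ref{prop:normal} and \ref{prop:linear} provide a length preserving $A$. Theorem~\ref{thm:ideals} and Proposition~\ref{prop:wire} then give (2). Proposition~\ref{prop:finite} shows that (2) implies (3), and Proposition~\ref{prop:construct} shows that (3) implies (1). Under (3), composition with $A$ is a bounded invertible operator between the Fock spaces, and it implements the similarity.
\end{proof}

In the main cases the criterion becomes elementary.

\begin{corollary}\label{cor:cases}
Under the assumptions of Theorem~\ref{thm:main}, condition \textup{(1)} can be restated as follows.
\begin{enumerate}
\item[(a)] If $V$ is irreducible or a hypersurface: some unitary maps $V$ onto $W$ or $\ol W$.
\item[(b)] If distinct components of $V$ meet only at $0$: $\cA_I$ is isomorphic to $\cA_J$ or $\cA_{\ol J}$.
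\item[(c)] If the components $V_i$ are subspaces: some invertible linear map takes $V$ onto $W$ or $\ol W$, and is isometric on $V_i+V_j$ whenever $V_i\cap V_j\ne\{0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose first that the form $b$ associated with $A$ vanishes on $V_i\times V_j$ whenever $V_i\cap V_j\ne\{0\}$. Let $Z_n\to p1$, and let $V'$ be the union of the components through $p$. A polynomial that vanishes on the other components but not at $p$ is invertible at $Z_n$ for large $n$. So $Z_n$ is annihilated by the ideal of $V'$. A localized sequence therefore lies eventually in $\spn\{z^{\otimes n}:z\in V'\}$, where $A^{\otimes n}$ is isometric. Thus condition (2) holds.

This proves sufficiency in (c). It also proves (b), because an isomorphism of the nonself-adjoint algebras yields an invertible linear map between the varieties that is isometric on the span of each component \cite[Sections 7--8]{DRS}.

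For necessity in (c), let $p\in V_i\cap V_j$ be a unit vector, and let $x\in V_i$ and $y\in V_j$ be orthogonal to $p$. The tensors $(p+x/\sqrt n)^{\otimes n}$ and $(p+y/\sqrt n)^{\otimes n}$ are bounded. Their inner product tends to $\exp\ip{x,y}$, and that of their images tends to $\exp\ip{Ax,Ay}$. Condition (3) makes these limits equal for all such $x,y$. Hence $b$ vanishes on $V_i\times V_j$.

In (a), if some component spans $\C^d$, then $A$ is unitary by \cite[Proposition 7.6]{DRS}. Otherwise $V$ is a union of at least two hyperplanes and $d\ge3$, so (c) applies.
\end{proof}

\begin{example}
Let $V_\vartheta\subseteq\C^3$ be the union of two planes that meet along a line at an angle $\vartheta\in(0,\pi/2]$. The nonself-adjoint algebras of these varieties are all isomorphic \cite[Theorem 8.5]{DRS}. By Corollary~\ref{cor:cases}(a), their universal C*-algebras are pairwise non-isomorphic. Together with Example~\ref{ex:planes}, this shows that the relation in Theorem~\ref{thm:main} differs from both relations studied in \cite{DRS}.
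\end{example}

\begin{example}
Let $I$ be the ideal of a smooth plane cubic. By Corollary~\ref{cor:cases}(a), the C*-algebra $\cU_I$ determines the $j$-invariant of the curve up to conjugation. It also determines the embedding of the curve in $\PP^2$ up to a Fubini--Study isometry.
\end{example}

\section{Other commutative operator algebras}\label{sec:other}

The argument of Section~\ref{sec:analytic} is local, and does not depend on the row condition. Recall that the $*$-representations of $\cmax(\cA)$ are the unital completely contractive representations of $\cA$.

\begin{theorem}\label{thm:general}
Let $\cA$ and $\cA'$ be commutative unital operator algebras, each generated by $m\ge2$ elements. Let $K,K'\subseteq\C^m$ be their character spaces. If $\cmax(\cA)$ and $\cmax(\cA')$ are $*$-isomorphic, then there is a homeomorphism of $K$ onto $K'$ that is holomorphic or antiholomorphic on each component of the interior of $K$.
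\end{theorem}

\begin{proof}
Define $\Psi$ and $h$ as before. By invariance of domain, $h$ maps interior onto interior. Suppose that $K$ contains the closed polydisc of radius $\rho$ about $\lambda$. If $T$ is a commuting tuple close enough to $\lambda1$, and $Y=(T-\lambda)/\rho$, then
\[
 P(\zeta)=1+2\operatorname{Re}\sum_{\alpha\ne0}\bar\zeta^\alpha Y^\alpha\ge0\quad\text{on }\mathbb T^m .
\]
For polynomials $f$ we have $f(T)=\int_{\mathbb T^m}f(\lambda+\rho\zeta)P(\zeta)\,d\zeta$. So $T$ defines a completely contractive representation of $\cA$. The same holds for $\cA'$.

Thus, for $n=2,3$, the map $\Psi$ is a homeomorphism between neighbourhoods of $\lambda1$ and $h(\lambda)1$ in the variety of all commuting $m$-tuples of $n\times n$ matrices. For a $2\times2$ tuple $T$ near $\lambda1$, the proof of Proposition~\ref{prop:spectrum} uses only the tuples $T(r)$ and $T(r)\oplus\mu$, and these remain in such neighbourhoods. So Lemma~\ref{lem:secant} holds, with $\eps$ taken small, and Lemma~\ref{lem:local} applies.
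\end{proof}

For instance, Poincar\'e's theorem now shows that the universal C*-algebra of two commuting contractions is not isomorphic to that of a commuting row contraction of length two. For uniform algebras the invariant is often complete. Write $A(\Omega)$ for the continuous functions on the closure of $\Omega$ that are holomorphic in $\Omega$.

\begin{corollary}
Let $\Omega,\Omega'\subseteq\C^m$ be bounded convex domains, $m\ge2$. Then $\cmax(A(\Omega))$ and $\cmax(A(\Omega'))$ are $*$-isomorphic if and only if there is a homeomorphism between the closures that is holomorphic or antiholomorphic on $\Omega$.
\end{corollary}

\begin{proof}
The coordinates generate $A(\Omega)$, and its character space is the closure of $\Omega$. So Theorem~\ref{thm:general} gives necessity. Conversely, composition with such a homeomorphism is a completely isometric isomorphism of $A(\Omega')$ onto $A(\Omega)$ or onto the adjoint algebra $\{\bar f:f\in A(\Omega)\}$. An operator algebra and its adjoint have the same maximal C*-algebra.
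\end{proof}

\end{document}
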